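# The accuracy of likelihood-ratio tests in frequency tables, and the validity of the Bartlett correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In regular continuous models, the chi-squared approximation of the likelihood-ratio (LR) statistic has an error of order $n^{-1}$, which the Bartlett correction reduces to $n^{-2}$. For frequency tables neither fact has been established, because the available bounds on the effect of discreteness are larger than $n^{-1}$ for every number $k$ of cells. We prove that, for $k\ge7$, the error of the Multinomial LR test is of exact order $n^{-1}$ and the Bartlett correction lowers this order. For $k\ge21$ the corrected error is $O(n^{-2})$. The rate $O(n^{-1})$ extends to all power divergence statistics. A restriction on $k$ is necessary, since no smooth approximation has error $o(n^{-k/4})$. For large log-linear models we obtain expansions of any given order, with relative errors, up to the large deviation scale. The proofs use Poisson summation and estimates for exponential sums, with a Bahadur–Rao tilt for the relative errors.

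## 1 Introduction

The LR test for a frequency table is usually calibrated by the chi-squared limit of Wilks (1938), often after dividing the statistic by the factor of Bartlett (1937) and Lawley (1956). For tables, this factor is known as the correction of Williams (1976). Its standard justification is an Edgeworth expansion, which gives the error $O(n^{-1})$ before the correction and $O(n^{-2})$ after it (Barndorff-Nielsen and Hall, 1988; Bickel and Ghosh, 1990).

That expansion requires Cramér's condition, which fails for counts. The distribution function then contains a further term, which comes from counting lattice points in the acceptance region (Yarnold, 1972; Siotani and Fujikoshi, 1984). All the known bounds on this term exceed $n^{-1}$, and Frydenberg and Jensen (1989) gave numerical evidence that the gain from the correction may be lost. Two questions have thus remained open. Does Wilks' theorem hold at the rate $n^{-1}$ for frequency tables? Can the Bartlett correction improve the rate?

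### 1.1 Our contributions

We answer both questions in the affirmative for tables with $k\ge7$ cells, and we recover the full rate $n^{-2}$ for $k\ge21$. We also show that the correction cannot give $o(n^{-1})$ if $k\le4$, nor $O(n^{-2})$ if $k\le7$. The two questions remain open for $k=5,6$. As a complement, we treat composite log-linear hypotheses, such as independence, and obtain Bahadur–Rao expansions for the size of the test.

A related calculation appears in the power analysis of private LR tests by Dolera and Favaro (2021). They tilt the Multinomial law and integrate the resulting exponential weight over the acceptance region. The integral concentrates on a cap of the curved boundary, and this produces a factor $n^{-k/4}$. They also observe that a small shift of the table acts through the gradient of the Kullback–Leibler divergence.

A similar structure arises under the null hypothesis. By Poisson summation, the lattice term is a superposition of integrals of the same kind, one for each purely imaginary tilt $2\pi ih$, with $h$ a non-zero integer vector. A single cap gives our lower bound $n^{-k/4}$. The upper bounds express cancellation among the caps. Their phases are Legendre transforms of the divergence, and they cancel because the divergence is not quadratic. At the highest frequencies we detect the cancellation by comparing the table with its shifts. Finally, a real tilt, suggested by their Bahadur–Rao analysis, turns absolute errors into relative ones. No theorem of Dolera and Favaro (2021) is used in the proofs.

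### 1.2 Related literature

Read (1984) extended the expansion of Siotani and Fujikoshi (1984) to the power divergence statistics of Cressie and Read (1984). For this family, which includes the LR, Ulyanov and Zubov (2009) proved the rate $O(n^{-1+1/k})$ for $k\ge4$, and Assylbekov et al. (2011) treated $k=3$. Later refinements have the form $O(n^{-1+\mu_k})$, with $\mu_k>0$ for every $k$ (Prokhorov and Ulyanov, 2013). To our knowledge, these are the best available bounds in the Kolmogorov distance.

The rate $O(n^{-1})$ is known for Pearson's statistic with $k\ge6$ (Götze and Ulyanov, 2003), through the lattice point theorem for ellipsoids of Götze (2004). For the other statistics, it is known for smooth test functions (Gaunt, 2022) and, up to logarithms, after an external randomization of the statistic (Puchkin and Ulyanov, 2023).

Several of our tools are classical. The use of characteristic functions in lattice point problems goes back to Esseen (1945). Bentkus and Götze (2001) exploited polynomials of higher degree in large dimension. The stationary phase analysis of caps is that of Hlawka (1950). Our calculation of the smooth terms follows Barndorff-Nielsen and Cox (1984), and the moves of Definition 2 are borrowed from Diaconis and Sturmfels (1998). The estimates that we take from analytic number theory are stated in Appendix A.1.

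### 1.3 Organization of the paper

Section 2 defines the statistics and the models. Section 3 contains the upper and lower bounds for goodness-of-fit, and Section 4 deals with log-linear models. Section 5 lists open problems. Appendix A collects preparatory results, and Appendices B and C prove the results of Sections 3 and 4.

## 2 Divergence statistics and log-linear models

Let $A=(A_1,\dots,A_k)$ be Multinomial with parameter $(n,p)$. The number of cells $k\ge2$ and the probabilities $p_j>0$ are fixed, and $d=k-1$. We write $D(q\|p)=\sum_jq_j\log(q_j/p_j)$. The chi-squared distribution function with $\nu$ degrees of freedom is $\mathsf K_\nu$, and $\overline{\mathsf K}_\nu=1-\mathsf K_\nu$.

**Definition 1.** Let $\phi:[0,\infty)\to[0,\infty]$ be $C^\infty$ near $1$, with $\phi(1)=\phi'(1)=0$ and $\phi''(1)=1$. The associated divergence statistic is
$$T_n=2n\sum_{j=1}^kp_j\,\phi\Big(\frac{A_j}{np_j}\Big).$$

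The power divergence statistic of index $\lambda$ corresponds to $\phi''(z)=z^{\lambda-1}$. The index $\lambda=1$ gives Pearson's statistic, and $\lambda=0$ gives the LR statistic $\Lambda_n=2nD(A/n\|p)$.

**Definition 2.** Let $V\subset\mathbb R^k$ be a subspace containing the constant vectors, and let $\nu=k-\dim V\ge1$. The log-linear model $\mathcal M$ through $p$ consists of the positive probability vectors $p'$ with $\log p'-\log p\in V$. Its LR statistic is
$$\Lambda_n=2n\inf_{p'\in\mathcal M}D(A/n\|p').$$
A *move* is a non-zero vector $l\in\mathbb Z^k$ orthogonal to $V$. It is *skew* if $\sum_jl_j^3/p_j^2\ne0$.

Goodness-of-fit is the case in which $V$ contains only the constants. In that case any three cells support a skew move. Indeed, if neither $(1,-1,0)$ nor $(0,1,-1)$ is skew, then the three probabilities are equal and $(1,1,-2)$ is skew.

For independence in an $I\times J$ table, the tensor product of a skew move on three rows and a skew move on three columns is skew. This model therefore has $\lfloor I/3\rfloor\lfloor J/3\rfloor$ skew moves with disjoint supports.

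## 3 LR tests for goodness-of-fit

### 3.1 The optimal rate, and the Bartlett correction

The first theorem shows that, from seven cells onwards, the lattice term is smaller than the first smooth correction.

**Theorem 3.** *Assume $\phi'''(1)\ne0$. There is a bounded function $R$, independent of $n$, such that
$$\mathcal E_n=\sup_{x\ge0}\Big|\Pr[T_n\le x]-\mathsf K_d(x)-\frac{R(x)}n\Big|$$
satisfies:*

*(i) if $k\ge7$, then $\mathcal E_n=O(n^{-17/16+\epsilon})$ for every $\epsilon>0$;*

*(ii) if $k\ge21$ and $\phi''''(1)\ne0$, then $\mathcal E_n=O(n^{-2})$.*

*For the LR statistic both conditions on $\phi$ hold, and*
$$R(x)=-b\,x\,\mathsf K_d'(x),\qquad b=\frac1{6d}\Big(\sum_{j=1}^k\frac1{p_j}-1\Big).\tag{1}$$

The proof is in Appendix B.2. Since $\phi'''(1)=\lambda-1$ for power divergences, Theorem 3 and the result of Götze and Ulyanov (2003) give the rate $O(n^{-1})$ for the whole family when $k\ge7$. The quantity $1+b/n$ is Williams' factor, and we have the following consequence.

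**Corollary 4.** *If $k\ge7$, then
$$\lim_{n\to\infty}n\sup_x\big|\Pr[\Lambda_n\le x]-\mathsf K_d(x)\big|=b\,d\,\mathsf K_d'(d)>0,$$
and*
$$\sup_x\Big|\Pr\Big[\frac{\Lambda_n}{1+b/n}\le x\Big]-\mathsf K_d(x)\Big|=\begin{cases}O(n^{-17/16+\epsilon})&\text{if }k\ge7,\\ O(n^{-2})&\text{if }k\ge21.\end{cases}$$

**Remark 5.** The assumption $\phi'''(1)\ne0$ cannot simply be dropped. If $p$ is rational, Pearson's statistic takes values in $(an)^{-1}\mathbb Z$ for a fixed integer $a$. Being tight, it has an atom of mass at least $c/n$. Hence no continuous approximation has error $o(n^{-1})$, whatever the value of $k$. The LR statistic is therefore strictly more amenable to correction than Pearson's statistic.

### 3.2 A lower bound for every number of cells

The next theorem shows that small tables behave differently. Its exponent $k/4$ has the same origin as the one in the power expansion of Dolera and Favaro (2021).

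**Theorem 6.** *Let $k\ge2$, and let $T_n$ be any divergence statistic. Let $F_n$ be functions whose derivatives of orders $1,\dots,k$ are bounded on compact subsets of $(0,\infty)$, uniformly in $n$. Then*
$$\limsup_{n\to\infty}\,n^{k/4}\sup_{x>0}\big|\Pr[T_n\le x]-F_n(x)\big|>0.$$

The proof is in Appendix B.3. The theorem applies to $\mathsf K_d(x)$, to $\mathsf K_d(x/(1+b/n))$, and to the smooth Edgeworth approximations of any order. Table 1 summarizes the conclusions for the LR statistic.

| Cells | Error without correction | Error with correction |
|---|---|---|
| $k=2,3$ | not $O(n^{-1})$ | not $O(n^{-1})$ |
| $k=4$ | not $o(n^{-1})$ | not $o(n^{-1})$ |
| $k=5,6$ | exact order open | not $O(n^{-2})$ |
| $k=7$ | exact order $n^{-1}$ | $O(n^{-17/16+\epsilon})$, not $O(n^{-2})$ |
| $8\le k\le20$ | exact order $n^{-1}$ | $O(n^{-17/16+\epsilon})$ |
| $k\ge21$ | exact order $n^{-1}$ | $O(n^{-2})$ |

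*Table 1: Kolmogorov error of the chi-squared approximation of the LR statistic.*

## 4 LR tests for log-linear models, and a Bahadur–Rao expansion

For small significance levels, the relevant error is the relative one. The next theorem shows that in a sufficiently large model discreteness is negligible to any prescribed order, also in this stronger sense.

**Theorem 7.** *Let $r\ge2$ be an integer. Assume that $\mathcal M$ has at least $(r+3)^4$ skew moves with pairwise disjoint supports. There are $c>0$ and smooth compactly supported functions $\omega_j$ on $[0,\infty)$, with $\omega_0(0)=1$, such that, uniformly in $0\le x\le cn$,
$$\Pr[\Lambda_n>x]=\int_x^\infty\mathsf K_\nu'(u)\sum_{j=0}^{r-1}\frac{\omega_j(u/n)}{n^j}\,du+O\big(n^{-r}\,\overline{\mathsf K}_\nu(x)\big).\tag{2}$$
Moreover, $b=2\omega_0'(0)$ satisfies $\mathbb E[\Lambda_n]=\nu(1+b/n)+O(n^{-2})$ and, in the same range,*
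$$\Pr\Big[\frac{\Lambda_n}{1+b/n}>x\Big]=\overline{\mathsf K}_\nu(x)\Big\{1+O\Big(\frac{(1+x)^2}{n^2}\Big)\Big\}.\tag{3}$$

The proof is in Appendix C. The theorem covers goodness-of-fit and independence in all sufficiently large tables, at every positive null distribution. For bounded $x$, (2) yields an Edgeworth expansion of arbitrary order with no oscillating terms. For $x$ proportional to $n$, it is an expansion in the sense of Bahadur and Ranga Rao (1960), which refines the estimates of Hoeffding (1965) for the size of the test.

## 5 Discussion

Cramér's condition is not necessary for the Bartlett correction. In a frequency table, the cubic and higher terms of the LR statistic spread its values finely enough, provided that there are enough cells.

Several problems remain. We have not decided whether the correction gives $o(n^{-1})$ for $k=5,6$. The thresholds $21$ and $(r+3)^4$ come from our estimates, and we do not claim that they are optimal. If the exponent in Theorem 6 were sharp, nine cells would suffice for the rate $n^{-2}$. Our constants depend on $k$ and $p$, so sparse tables are not covered. Finally, for a composite hypothesis, (3) uses the Bartlett factor at the true parameter, and we have not treated its estimated version.

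## Appendix A. Preparatory steps

We write $e(x)=e^{2\pi ix}$ and $N=\sqrt n$, and we take $n$ large. Constants may depend on the model, on $\phi$ and on fixed parameters, but not on $n,s,t,\theta,x$. The notation $X\ll Y$ means $|X|\le CY$, and $O(n^{-\infty})$ means $O(n^{-B})$ for every $B$.

### A.1 Known estimates for exponential sums

Let $F$ be real and smooth on an interval $I$ of length at most $M$, where $M\ge1$. Set $S=\sum_{y\in I\cap\mathbb Z}e(F(y))$. Whenever $\lambda_j$ appears below, it is assumed that $|F^{(j)}|\asymp\lambda_j$ on $I$.

**(E1)** (Graham and Kolesnik, 1991, Theorem 2.2.) $S\ll M\lambda_2^{1/2}+\lambda_2^{-1/2}$.

**(E2)** (Sargos, 1995; Gritsenko, 1996.) $S\ll M\lambda_3^{1/6}+\lambda_3^{-1/3}$.

**(E3)** (Heath-Brown, 2017, Theorem 1.) For $j\ge3$ and $\epsilon>0$,
$$S\ll M^{1+\epsilon}\Big(\lambda_j^{\frac1{j(j-1)}}+M^{-\frac1{j(j-1)}}+(M^j\lambda_j)^{-\frac2{j^2(j-1)}}\Big).$$

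**(E4)** (Titchmarsh, 1986, Theorem 4.9.) Let $F''>0$. For $h\in F'(I)$, define $y_h$ by $F'(y_h)=h$, and set $F^*(h)=F(y_h)-hy_h$. Then
$$S=e(1/8)\sum_{h\in F'(I)\cap\mathbb Z}\frac{e(F^*(h))}{F''(y_h)^{1/2}}+O\big(\lambda_2^{-1/2}+\log(2+M\lambda_2)+M(\lambda_2\lambda_3)^{1/5}\big).$$

**(E5)** (The Weyl–van der Corput inequality; Graham and Kolesnik, 1991, Chapter 2.) For integers $1\le H\le M$,
$$|S|^2\ll\frac{M^2}H+\frac MH\sum_{1\le l<H}\Big|\sum_{y,\,y+l\in I}e\big(F(y+l)-F(y)\big)\Big|.$$

**(E6)** (Bourgain and Demeter, 2015, Theorem 2.2; for uniformity in the curve, see also Guth et al., 2024.) Let $\gamma(0)=\gamma'(0)=0$, $\frac12\le\gamma''\le2$ and $|\gamma'''|\le1$ on $[-1,1]$. Let the points $\xi_i\in[-1,1]$ be $L^{-1}$-separated, where $L\ge1$. For every square $Q$ of side at least $L^2$,
$$\frac1{|Q|}\int_Q\Big|\sum_ic_i\,e\big(x_1\xi_i+x_2\gamma(\xi_i)\big)\Big|^6dx\le C_\epsilon L^\epsilon\Big(\sum_i|c_i|^2\Big)^3.$$

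### A.2 The tilted table and its continuous version

We identify a table $y$ with its first $d$ entries. For real $y$, with $q=y/n$ in a small ball $U$ around $p$, Stirling's formula gives
$$\pi_n(y):=n!\prod_{j=1}^k\frac{p_j^{y_j}}{\Gamma(y_j+1)}=(2\pi n)^{-d/2}a_n(q)\,e^{-nD(q\|p)},$$
where
$$a_n(q)=\prod_jq_j^{-1/2}\Big\{1+\frac{1-\sum_j1/q_j}{12n}+\cdots\Big\}.\tag{4}$$
This expansion in powers of $1/n$ can be differentiated term by term. Let $T(y)$ denote the statistic as a function of the table. We work in two settings.

*Setting (a): a divergence statistic.* Here $\nu=d$ and $s=1/2$. The functions $T/n$ and $2D(\cdot\|p)$ have the same Hessian at $p$. The Morse lemma gives coordinates $v\in\mathbb R^d$ on $U$ such that $T=n|v|^2$ and $D(q\|p)=|v|^2/2+O(|v|^3)$. We take $U$ so small that $D(q\|p)\ge|v|^2/4$. The variable $w$ below is absent.

*Setting (b): the LR statistic of $\mathcal M$.* Here $s\in[1/n,1/2]$. For $q\in U$, the maximum likelihood estimate $\hat p$ is the smooth solution of $\hat p\in\mathcal M$ and $q-\hat p\perp V$. It satisfies $D(q\|p)=D(q\|\hat p)+D(\hat p\|p)$. Apply the Morse lemma to the first summand, with $\hat p$ as a parameter, and then to the second. This gives coordinates $(v,w)\in\mathbb R^\nu\times\mathbb R^{d-\nu}$ such that
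$$T=n|v|^2,\qquad D(q\|p)=\tfrac12(|v|^2+|w|^2),$$
where $w$ depends only on $\hat p$.

Fix $\chi\in C_c^\infty(U)$, with $0\le\chi\le1$ and $\chi=1$ near $p$. Define the tilted weight
$$W_s(y)=\chi(y/n)\,\pi_n(y)\,e^{(1/2-s)T(y)}.$$
Let $\mu_s$ be the image under $T$ of the measure $\sum_{y\in\mathbb Z^d}W_s(y)\delta_y$. Let $\sigma_s$ be the image under $T$ of $W_s(y)\,dy$. We write $\hat\mu_s(t)=\int e(tu)\mu_s(du)$, and similarly for $\hat\sigma_s$.

By Hoeffding's inequality, $\mu_{1/2}$ is within $Ce^{-c_1n}$ of the law of the statistic in total variation, for some $c_1>0$. The first lemma reduces the comparison of $\mu_s$ and $\sigma_s$ to high frequencies.

**Lemma 8.** *The total masses of $\mu_s$ and $\sigma_s$ differ by $O(n^{-\infty})$. Let $\nu\ge2$, $0<\epsilon\le1/4$, $t_0=n^{-\epsilon}\sqrt{ns}$ and $t_1\ge t_0$. Then*
$$\Delta_s:=\sup_u\big|\mu_s[0,u]-\sigma_s[0,u]\big|\ll\frac{s^{1-\nu/2}}{t_1}+t_0^{-\nu/2}+\int_{t_0}^{t_1}|\hat\mu_s(t)|\frac{dt}t+O(n^{-\infty}).\tag{5}$$

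*Proof.* Put $\tilde v=\sqrt{sn}\,v$ and $\tilde w=\sqrt n\,w$. We have $W_s\,e(tT)=(2\pi n)^{-d/2}\chi a_ne^\Phi$, where
$$\Phi=-nD(q\|p)+(\tfrac12-s+2\pi it)T,\qquad|e^\Phi|\le e^{-c(|\tilde v|^2+|\tilde w|^2)}.$$
For $|t|\le t_0$,
$$|\nabla_y\Phi|\ll(s+|t|)|v|+|w|\ll n^{-\epsilon}(|\tilde v|+|\tilde w|).$$
The derivatives of $\Phi$ of order $j\ge2$ are $O((1+|t|)n^{1-j})=O(n^{-j\epsilon})$. Those of $\chi a_n$ of order $j$ are $O(n^{-j})$. Hence each derivative of order $j$ of $W_s\,e(tT)$ has $L^1$ norm $O(n^{-j\epsilon}s^{-\nu/2})$. Poisson summation and integration by parts give
$$\hat\mu_s(t)-\hat\sigma_s(t)=\sum_{h\in\mathbb Z^d\setminus\{0\}}\int W_s(y)\,e\big(tT(y)-h\cdot y\big)\,dy=O(n^{-\infty}),\qquad|t|\le t_0.\tag{6}$$
The case $t=0$ is the first claim.

After integration in $\tilde w$, the measure $W_s\,dy$ becomes $s^{-\nu/2}\rho(\tilde v)\,d\tilde v$, and $T=|\tilde v|^2/s$. Since $sn\ge1$, every derivative of $\rho$ is $O(e^{-c|\tilde v|^2})$. Thus $\sigma_s$ has mass of order $s^{-\nu/2}$ and density $O(s^{1-\nu/2})$. The Fourier transform of $e(t|\tilde v|^2/s)$ has constant modulus $(s/2|t|)^{\nu/2}$. Therefore
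$$|\hat\sigma_s(t)|\ll|t|^{-\nu/2}\,\|\hat\rho\|_{L^1}\ll|t|^{-\nu/2}.$$

Multiply $\sigma_s$ by a factor $1+O(n^{-\infty})$ to make the masses equal, and apply Esseen's smoothing inequality up to the frequency $t_1$. The range $|t|\le t_0$ contributes $O(n^{-\infty})$. This follows from (6) and, near $t=0$, from the bound $O(ns^{-\nu/2}|t|)$ on the difference of the transforms, which holds because both measures live on $[0,Cn]$. The other terms are those in (5). ∎

The second lemma computes the smooth terms.

**Lemma 9.** *In setting (a), $\sigma_{1/2}[0,x]=\mathsf K_d(x)+R(x)/n+O(n^{-2})$ uniformly in $x\ge0$, with $R$ bounded.*

*In setting (b), for every $r$, the density of $\sigma_{1/2}$ is
$$\mathsf K_\nu'(u)\Big\{\sum_{j<r}n^{-j}\omega_j(u/n)+O(n^{-r})\Big\},\tag{7}$$
where the $\omega_j$ are smooth and compactly supported, and $\omega_0(0)=1$. With $b=2\omega_0'(0)$, uniformly in $x\ge0$,
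$$\sigma_{1/2}(x,\infty)=\overline{\mathsf K}_\nu(x)+\frac bn\,x\,\mathsf K_\nu'(x)+O\big(n^{-2}(1+x)^2\,\overline{\mathsf K}_\nu(x)\big).\tag{8}$$
For the LR test of goodness-of-fit, $b$ and $R$ are given by (1).*

*Proof.* In setting (a), put $z=Nv$, and let $\varphi$ be the standard Gaussian density. A Taylor expansion in $1/N$ shows that $W_{1/2}\,dy$ has the density
$$\rho_n(z)=\varphi(z)\Big\{1+\sum_{j=1}^3N^{-j}P_j(z)\Big\}+O\big(N^{-4}e^{-c|z|^2}\big).$$
Here we expand on $|z|\le N^{1/3}$, and use $D(q\|p)\ge|v|^2/4$ elsewhere. The density depends on $(z,N)$ only through $z/N$ and $N^2$, so the polynomial $P_j$ has the parity of $j$. The odd terms vanish on integration over $\{|z|^2\le x\}$. This gives the claim, with $R(x)=\int_{|z|^2\le x}\varphi P_2$.

In setting (b),
$$W_{1/2}\,dy=(n/2\pi)^{d/2}e^{-n(|v|^2+|w|^2)/2}\beta_n(v,w)\,dv\,dw.$$
The function $\beta_n$ is compactly supported and has an expansion in powers of $1/n$ with smooth coefficients. Laplace's method in $w$ preserves this property. The average of a smooth function over the sphere $|v|^2=a$ is a smooth function of $a\ge0$. This proves (7).

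The total mass of $\sigma_{1/2}$ is $1+O(n^{-\infty})$, by Lemma 8. Hence $\omega_0(0)=1$ and $\omega_1(0)=-\nu\omega_0'(0)$. The braces in (7) thus equal
$$1+\frac{b(u-\nu)}{2n}+O\Big(\frac{(1+u)^2}{n^2}\Big).$$
Now (8) follows from the identity $\int_x^\infty(u-\nu)\mathsf K_\nu'(u)\,du=2x\mathsf K_\nu'(x)$.

For goodness-of-fit there is no variable $w$, and (4) gives $\omega_1(0)=(1-\sum_j1/p_j)/12$. Since $b=-2\omega_1(0)/d$, we obtain (1). ∎

## Appendix B. Proofs for goodness-of-fit

We work in setting (a), and write $\mu=\mu_{1/2}$.

### B.1 Preparatory steps

In B.1 and B.2 we assume $\phi'''(1)\ne0$. Fix a small $\epsilon>0$, so that $t_0\asymp N^{1-2\epsilon}$. We write $X\lessapprox Y$ if $X\le C_\epsilon n^{C'\epsilon}Y$, where $C'$ depends only on $k$. Set
$$L=N\log n,\qquad I_j=[np_j-L,\,np_j+L],\qquad g_j(y)=2np_j\,\phi\big(y/(np_j)\big).$$
On $I_j$ we have $g_j''\asymp N^{-2}$ and $|g_j'''|\asymp N^{-4}$. If $\phi''''(1)\ne0$, then also $|g_j''''|\asymp N^{-6}$.

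Let $\kappa_j$ be the Poisson mass function with mean $np_j$, and define
$$f_j(t,\theta)=\sum_{y\in I_j\cap\mathbb Z}\kappa_j(y)\,e\big(tg_j(y)+\theta y\big).$$
The Multinomial law is that of independent Poisson variables conditioned on having sum $n$, an event of probability $\asymp N^{-1}$. Moreover, $\Pr[A_j\notin I_j]=O(n^{-\infty})$. Fourier inversion for the sum gives
$$|\hat\mu(t)|\le CN\int_0^1\prod_{j=1}^k|f_j(t,\theta)|\,d\theta+O(n^{-\infty}).\tag{9}$$
We bound the factors first pointwise and then on average.

**Lemma 10.** *For $t_0\le t\le N^4$ and all $\theta$, we have $|f_j(t,\theta)|\lessapprox(t/N^4)^{1/6}$. If $\phi''''(1)\ne0$, then also $|f_j(t,\theta)|\lessapprox N^{-1/7}$.*

*Proof.* The function $\kappa_j$ is unimodal, with maximum $O(N^{-1})$. By partial summation, it is enough to bound $|S|/N$, where $S$ is the sum of $e(F(y))$ over a subinterval of $I_j$, and $F(y)=tg_j(y)+\theta y$. We have $\lambda_2=t/N^2$ and $\lambda_3=t/N^4$.

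If $t\ge N^2$, then $\lambda_3^{-1/3}\le N\lambda_3^{1/6}$, and (E2) gives the first claim.

If $t\le N^2$, we use (E4). The variable $h$ ranges over an interval of length $O(L\lambda_2)\lessapprox t/N$. The Legendre transform satisfies
$$|(F^*)'''|=|F'''|/(F'')^3\asymp(N/t)^2.$$
By (E2), all partial sums of $e(F^*(h))$ are $\lessapprox(t/N)^{2/3}$. The weight $F''(y_h)^{-1/2}$ is monotone and of order $Nt^{-1/2}$. Partial summation then gives
$$\frac{|S|}N\lessapprox t^{-1/2}\Big(\frac tN\Big)^{2/3}+t^{-1/2}+\frac1N+\Big(\frac{t^2}{N^6}\Big)^{1/5}.$$
The first term equals $(t/N^4)^{1/6}$. The others are $\lessapprox(t/N^4)^{1/6}$ for $t_0\le t\le N^2$.

The second claim follows from the first when $t\le N^{22/7}$. For larger $t$, we have $\lambda_4=t/N^6\in[N^{-20/7},N^{-2}]$. Take $H=\lfloor\min\{N,\,N^{-12/7}/\lambda_4\}\rfloor$, so that
$$H\gg N^{2/7},\qquad N^{-13/7}\ll H\lambda_4\le N^{-12/7}.$$
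The third derivative of $F(y+l)-F(y)$ is of order $l\lambda_4$. Therefore (E5) and (E2) give
$$\frac{|S|^2}{N^2}\lessapprox\frac1H+(H\lambda_4)^{1/6}+\frac{(H\lambda_4)^{-1/3}}N\ll N^{-2/7}.\qquad∎$$

**Lemma 11.** *For $\tau\ge t_0$,*
$$\frac1\tau\int_\tau^{2\tau}\!\!\int_0^1|f_j|^4\,d\theta\,dt\lessapprox N^{-2},\qquad\frac1\tau\int_\tau^{2\tau}\!\!\int_0^1|f_j|^6\,d\theta\,dt\lessapprox N^{-3}\max\Big\{1,\frac{N^2}\tau\Big\}.$$

*Proof.* Majorize the indicator of $[\tau,2\tau]$ by a multiple of a translated Fejér kernel, whose Fourier transform is $O(\tau)$ and is supported in $[-1/\tau,1/\tau]$. Expand the fourth power. The first average is then at most $CN^{-4}$ times the number of integer triples $(y,l,l')$ such that $y,\,y+l,\,y+l',\,y+l+l'\in I_j$ and
$$\big|g_j(y+l+l')-g_j(y+l)-g_j(y+l')+g_j(y)\big|\le1/\tau.$$
The left side is of order $|ll'|/N^2$, so that $|ll'|\ll N^2/\tau$. The number of triples is $O\big(L(L+N^2\tau^{-1}\log n)\big)\lessapprox N^2$. This proves the first bound.

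For the second bound, write $y=np_j+L\xi$ and
$$\gamma(\xi)=(np_j/L)^2\,\phi\big(1+L\xi/(np_j)\big).$$
This function satisfies the assumptions of (E6). Up to a term independent of $y$, the phase of $f_j$ is $x_1\xi+x_2\gamma(\xi)$, where $x_1=L\theta$ and $x_2=2L^2t/(np_j)$. The modulus of $f_j$ has period $L$ in $x_1$. An interval of length at least $N^2$ in $t$ corresponds to an interval of length at least $L^2$ in $x_2$.

By (E6), the average of $|f_j|^6$ over $\theta\in[0,1]$ and over such an interval is $\lessapprox(\sum_y\kappa_j(y)^2)^3\ll N^{-3}$. If $\tau<N^2$, we enlarge $[\tau,2\tau]$ to an interval of length $N^2$. ∎

### B.2 Proof of Theorem 3 and Corollary 4

By Lemmas 8 and 9, it remains to bound the right side of (5). Let $t_1\le N^4$, and split $[t_0,t_1]$ into $O(\log n)$ intervals $J_\tau=[\tau,2\tau]\cap[t_0,t_1]$. Let $\eta_\tau\le1$ be the supremum of $|f_j(t,\theta)|$ over $j$, $\theta$ and $t\in J_\tau$.

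In (9), apply Hölder's inequality and Lemma 11 to either four or six factors, and bound the remaining factors by $\eta_\tau$. Up to $O(n^{-\infty})$, this gives
$$\int_{J_\tau}|\hat\mu(t)|\frac{dt}t\lessapprox\min\Big\{N^{-1}\eta_\tau^{k-4},\ N^{-2}\max\{1,N^2/\tau\}\,\eta_\tau^{k-6}\Big\}.\tag{10}$$

*Proof of (i).* Take $t_1=N^{17/8}$, and use $\eta_\tau\lessapprox(\tau/N^4)^{1/6}$ and $k\ge7$. There are three ranges.

- If $\tau\le N^{7/4}$, the first term in (10) is $\lessapprox N^{-1}(\tau/N^4)^{1/2}\le N^{-17/8}$.
- If $N^{7/4}\le\tau\le N^2$, the second term is $\lessapprox\tau^{-5/6}N^{-2/3}\le N^{-17/8}$.
- If $N^2\le\tau\le t_1$, the second term is $\lessapprox N^{-2-5/16}$.

Also $t_0^{-d/2}\lessapprox N^{-3}$. Hence $\Delta_{1/2}\lessapprox N^{-17/8}=n^{-17/16}$. As $\epsilon$ is arbitrary, (i) follows.

*Proof of (ii).* Take $t_1=N^4$, and use $k\ge21$. If $\tau\le N^2$, then $\eta_\tau\lessapprox N^{-1/3}$, and the first term in (10) is $\lessapprox N^{-1-17/3}$. If $\tau\ge N^2$, then $\eta_\tau\lessapprox N^{-1/7}$, and the second term is $\lessapprox N^{-2-15/7}$. Also $t_0^{-d/2}\lessapprox N^{-10}$. All these exponents are smaller than $-4$. For $\epsilon$ small enough, (5) gives $\Delta_{1/2}\ll N^{-4}=n^{-2}$.

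For the LR statistic, $\phi'''(1)=-1$ and $\phi''''(1)=2$, and (1) was proved in Lemma 9. ∎

*Proof of Corollary 4.* The function $x\mathsf K_d'(x)$ attains its maximum at $x=d$, which gives the limit. For the second claim, evaluate the expansion of Theorem 3 at $x(1+b/n)$. Uniformly in $x\ge0$,
$$\mathsf K_d\big(x(1+b/n)\big)=\mathsf K_d(x)-R(x)/n+O(n^{-2}),\qquad R\big(x(1+b/n)\big)=R(x)+O(n^{-1}).$$
The terms of order $n^{-1}$ cancel. ∎

### B.3 Proof of Theorem 6

In the coordinate $z=Nv$, we have $T=|z|^2$ and
$$y=np+NBz+Q_n(z),$$
where $B$ is a fixed invertible matrix. On compact sets, $Q_n$ converges with all its derivatives to a homogeneous quadratic map $Q$. The density $\rho_n$ in the proof of Lemma 9 converges to $\varphi$ in the same sense.

For $h\in\mathbb Z^d$, put $\alpha_h=B^{\mathsf T}h$. Let $\varrho=\min_{h\ne0}|\alpha_h|$, and let $\mathcal H$ be the finite set of minimizers. For $h\in\mathcal H$, put $\zeta_h=\alpha_h/\varrho$. Choose $r_0>0$ such that $r_0^2|h\cdot Q(\zeta_h)|\le1/16$ for all $h\in\mathcal H$. Take a non-zero $\psi\in C_c^\infty(0,r_0)$ with $\psi\ge0$, and define
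$$\Psi(u)=\psi(\sqrt u)\,e(N\varrho\sqrt u).$$
Poisson summation gives
$$\int\Psi\,d\mu=\sum_{h\in\mathbb Z^d}e(-nh\cdot p)\,\mathcal I_h,$$
where
$$\mathcal I_h=\int\rho_n(z)\,\psi(|z|)\,e\big(N(\varrho|z|-\alpha_h\cdot z)-h\cdot Q_n(z)\big)\,dz.$$

If $h\notin\mathcal H$, then $\big||\alpha_h|-\varrho\big|\ge c(1+|h|)$. The gradient of the phase therefore has norm at least $cN(1+|h|)$, and its higher derivatives are $O(N(1+|h|))$. Repeated integration by parts shows that these terms sum to $O(n^{-\infty})$.

If $h\in\mathcal H$, the function $\varrho|z|-\alpha_h\cdot z$ is stationary only on the ray through $\zeta_h$, where it vanishes. On each sphere $|z|=\xi$, it has a non-degenerate minimum at $\xi\zeta_h$. Stationary phase on the cap around this point gives
$$\mathcal I_h=N^{-(d-1)/2}\Big\{c_0\int_0^\infty\xi^{(d-1)/2}e^{-\xi^2/2}\psi(\xi)\,e\big(-\xi^2h\cdot Q(\zeta_h)\big)\,d\xi+o(1)\Big\}.$$
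The constant $c_0\ne0$ does not depend on $h\in\mathcal H$. For $d=1$ the formula is immediate.

By Dirichlet's approximation theorem, there are infinitely many $n$ such that $nh\cdot p$ is within $1/16$ of an integer for all $h\in\mathcal H$. For these $n$, all the integrands, multiplied by $e(-nh\cdot p)$, have arguments in $[-\pi/4,\pi/4]$. Hence, along this subsequence,
$$|\mathbb E\,\Psi(T_n)|\ge cN^{-(d-1)/2}.\tag{11}$$

On the other hand, $d$ integrations by parts give $\int\Psi F_n'\,du=O(N^{-d})$. Since $\int|\Psi'|\ll N$, one more integration by parts gives
$$|\mathbb E\,\Psi(T_n)|\ll N^{-d}+N\sup_{x>0}\big|\Pr[T_n\le x]-F_n(x)\big|.$$
Together with (11), this bounds the supremum from below by $cN^{-(d+1)/2}=cn^{-k/4}$ along the subsequence. ∎

## Appendix C. Proofs for log-linear models

We work in setting (b). Let $l^1,\dots,l^m$ be skew moves with disjoint supports, where $m=(r+3)^4$. They are linearly independent, so $\nu\ge m$. Shrink $U$ so that $\sum_j(l^i_j)^3/q_j^2$ is bounded away from zero on $U$ for each $i$. For $0\le x\le cn$, choose the tilt
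$$s=1/(4+x).$$
In Lemma 8 take $\epsilon=1/4$ and $t_1=n^r$, so that $t_0/s\ge n^{1/4}$.

### C.1 Preparatory steps

**Lemma 12.** *If $c$ is small enough, then $|\hat\mu_s(t)|\ll s^{-\nu/2}n^{-r-3}$ for $t_0\le t\le n^r$.*

*Proof.* Put $H=\lceil\sqrt{n/s}\,\rceil$. Partition the tables into cosets of $\mathbb Zl^1+\dots+\mathbb Zl^m$, and each coset into boxes
$$\Big\{y+\sum_iz_il^i:\ 0\le z_i<H\Big\}.$$
If $c$ is small, every box that meets the support of $W_s$ lies in $nU$, together with its convex hull.

On such a box, $\hat p$ and $w$ are constant, and $T$ differs from $2\sum_jy_j\log(y_j/p_j)$ by a constant. Since the supports are disjoint, $e(tT)$ is a constant times $\prod_ie(F_i(z_i))$. For $a\ge2$,
$$F_i^{(a)}(z)=2t(-1)^a(a-2)!\sum_j\frac{(l^i_j)^a}{(y_j+zl^i_j)^{a-1}}.$$
Thus $|F_i^{(a)}|\asymp\lambda_a:=tn^{1-a}$ for every even $a$ and, by skewness, for $a=3$.

We claim that every partial sum $S$ of $e(F_i(z))$ over $0\le z<H$ satisfies
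$$|S|/H\ll n^{-1/(r+3)^3}.\tag{12}$$
There are three ranges.

- If $t\le n^{7/8}$, then (E1) gives $|S|/H\ll(t/n)^{1/2}+(s/t)^{1/2}\ll n^{-1/16}$.
- If $n^{7/8}\le t\le n^{3/2}$, then (E2) and $H\ge N$ give $|S|/H\ll n^{-1/12}+n^{-1/8}$.
- If $t\ge n^{3/2}$, let $a$ be the smallest even integer with $\lambda_a\le n^{-1/2}$. Then $4\le a\le r+3$. We have $\lambda_a\ge n^{-3/2}$ if $a=4$, and $\lambda_a\ge n^{-5/2}$ otherwise. In both cases $H^a\lambda_a\ge n^{1/2}$, and (E3) gives $|S|/H\ll n^{-1/a^3}$.

This proves (12).

For $E\subset\{1,\dots,m\}$, let $\partial_E$ be the mixed derivative in the variables $z_i$, $i\in E$. Abel summation in each variable, together with (12), bounds the contribution of a box to $\hat\mu_s(t)$ by
$$Cn^{-r-3}H^m\sum_EH^{|E|}\sup|\partial_EW_s|,\tag{13}$$
where the supremum is over the convex hull of the box.

Recall that $W_s=(2\pi n)^{-d/2}\chi a_n\exp\{-|\tilde v|^2-|\tilde w|^2/2\}$. Along the box, $\tilde w$ is constant. The derivatives of order $a\ge1$ of $\tilde v$ and of $\chi a_n$ are $O(H^{-a})$, because $\sqrt{s/n}\asymp H^{-1}$ and $H\ll n$. In particular, $\tilde v$ varies by $O(1)$ on the box. Hence
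$$H^{|E|}\sup|\partial_EW_s|\ll n^{-d/2}e^{-(|\tilde v|^2+|\tilde w|^2)/4},$$
where the right side may be evaluated at any point of the box. Each box has $H^m$ points. Summing (13) over the boxes, and comparing the resulting sum with an integral, we obtain
$$|\hat\mu_s(t)|\ll n^{-r-3}\sum_{y\in nU\cap\mathbb Z^d}n^{-d/2}e^{-(|\tilde v|^2+|\tilde w|^2)/4}\ll n^{-r-3}s^{-\nu/2}.\qquad∎$$

### C.2 Proof of Theorem 7

We have $t_0^{-\nu/2}\le s^{-\nu/2}n^{-\nu/8}$, with $\nu/8\ge r+1$, and $s^{-1}\le n$. Lemmas 8 and 12 therefore give
$$\Delta_s\ll s^{1-\nu/2}n^{-r}.$$
We now undo the tilt. Since $sx\le1$, integration by parts yields
$$\big|\mu_{1/2}(x,\infty)-\sigma_{1/2}(x,\infty)\big|=\Big|\int_{(x,\infty)}e^{-(1/2-s)u}\,(\mu_s-\sigma_s)(du)\Big|\ll e^{-x/2}\Delta_s.$$
As $\overline{\mathsf K}_\nu(x)\asymp(1+x)^{\nu/2-1}e^{-x/2}$, the right side is $O(n^{-r}\overline{\mathsf K}_\nu(x))$. If $c<c_1$, the error $O(e^{-c_1n})$ due to the cutoff $\chi$ obeys the same bound. Now (7) gives (2).

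It follows that (8) holds with $\Pr[\Lambda_n>x]$ on its left side, for $0\le x\le cn$. Integrate this relation over $x$. Since $\Lambda_n\le Cn$ and $\Pr[\Lambda_n>cn]$ is exponentially small, we obtain $\mathbb E[\Lambda_n]=\nu(1+b/n)+O(n^{-2})$.

Finally, halve $c$ and apply the same relation at $x(1+b/n)$. The shift $bx/n$ is bounded, so Taylor's formula gives
$$\overline{\mathsf K}_\nu\big(x(1+b/n)\big)=\overline{\mathsf K}_\nu(x)-\frac bn\,x\,\mathsf K_\nu'(x)+O\big(n^{-2}(1+x)^2\,\overline{\mathsf K}_\nu(x)\big).$$
The shift changes the second term of (8) by an error of the same order. The two terms of order $n^{-1}$ cancel, which proves (3). ∎
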